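# Near-Tight Robust Coresets for Subspace Approximation and Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study coresets for rank-$k$ $\ell_p$ subspace approximation with $m$ outliers, which includes PCA with outliers and least trimmed squares regression. For $1\le p\le 2$, we construct coresets of size $O(mk)+\tilde O(k\varepsilon^{-2})$ and prove a lower bound of $\Omega(mk+k\varepsilon^{-2})$. For $p>2$, the size is $O(mk)+\tilde O(k^{p/2}\sqrt m\,\varepsilon^{-1}+k^{p/2}\varepsilon^{-2})$, and both terms involving $m$ are necessary up to logarithmic factors. The best previous outlier term was about $mk^{\max\{1,p/2\}}\varepsilon^{-1}$, due to In et al. (ICML 2025). The proofs use a uniform-radius decomposition and chaining, as do those of Huang et al. (ICALP 2026) for clustering.

## 1 Introduction

Fix a constant $p\ge1$, and write $\mathcal F_k$ for the family of linear subspaces of $\mathbb R^d$ of dimension at most $k$. In *$\ell_p$ subspace approximation*, one is given a dataset $X\subset\mathbb R^d$ and minimizes
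$$\operatorname{cost}(X,F):=\sum_{x\in X}\operatorname{dist}^p(x,F)\qquad\text{over }F\in\mathcal F_k .$$
The case $p=2$ is principal component analysis (PCA). The case $d=k+1$ encodes $\ell_p$ regression with $k$ features.

One corrupted point can turn the optimal subspace in any direction. A classical remedy is to discard the $m$ largest residuals and minimize
$$\operatorname{cost}^{(m)}(X,F):=\min_{Z\subseteq X,\ |Z|\le m}\operatorname{cost}(X\setminus Z,F).$$
For regression with $p=2$, trimming gives the least trimmed squares estimator [Rou84].

A coreset is a weighted subset that preserves the cost of every $F$ up to a factor $1\pm\varepsilon$. Put $K:=k^{\max\{1,p/2\}}$, and let $Q=Q(\varepsilon)$ be the optimal worst-case size of a *vanilla* coreset, one without outliers. A long line of work [FL11, CMM17, SW18, HV20, WY24, LMW26] has reached $Q=\tilde O(K\varepsilon^{-2})$, independently of $|X|$ and $d$.

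Much less is known with outliers. In, Li, Woodruff and Wu [ILWW25] gave a reduction for all problems of bounded total sensitivity; see also [W+26, Section 7.3]. Here it yields size $O(mK\varepsilon^{-1})+Q$, up to a logarithmic factor.

They also prove a matching lower bound for $\ell_2$ subspace embeddings, but under a different accounting. As we read their definition, an outlier deletes a whole reweighted entry, so heavy entries must be split into copies that are counted separately. Then even a dataset consisting of copies of $d$ basis vectors needs $\Omega(md/\varepsilon)$ entries. We use the convention of robust clustering [HJLW23, HJLW26, HLW26]: a weight is a multiplicity, and the size is the number of points stored. This leaves the basic question open.

> *How many points must a coreset for subspace approximation or regression store, beyond the vanilla size, in order to tolerate $m$ outliers?*

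We answer it, up to logarithmic factors, for every $p\ge1$. The price of outliers is $mk+K\sqrt m\,\varepsilon^{-1}$.

### 1.1 Our results

| Exponent | Prior bound [ILWW25], up to a logarithm | Our upper bound | Our lower bound |
|---|---|---|---|
| $1\le p\le2$ | $O(mk\varepsilon^{-1})+Q$ | $O(mk)+\tilde O(k\varepsilon^{-2})$ | $\Omega(mk+k\varepsilon^{-2})$ |
| $p>2$ | $O(mk^{p/2}\varepsilon^{-1})+Q$ | $O(mk)+\tilde O\big(k^{p/2}(\sqrt m\,\varepsilon^{-1}+\varepsilon^{-2})\big)$ | $\Omega(mk)+\tilde\Omega(k^{p/2}\sqrt m\,\varepsilon^{-1})$ |

*Table 1: Robust coreset sizes. Tildes hide powers of $L:=\log_2(k/\varepsilon)$.*

In the following theorems, $k,m\ge1$ are integers and $0<\varepsilon\le1/2$.

**Theorem 1.1 (Upper bound).** *A randomized polynomial-time algorithm computes, for any dataset $X\subset\mathbb R^d$ and with probability at least $0.9$, an $(\varepsilon,m)$-robust coreset with integer weights and size*
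$$O(mk)+\tilde O\big(K\sqrt m\,\varepsilon^{-1}+K\varepsilon^{-2}\big).$$
*For $p\le2$, this is $O(mk)+\tilde O(k\varepsilon^{-2})$.*

Thus the coefficient of $m$ drops from $K/\varepsilon$ to $O(k)$, even for $p>2$. If only existence is required, the last term can be replaced by the true vanilla size.

**Theorem 1.2 (Reduction to the vanilla size).** *Suppose that, for each $\eta$, every weighted set in $\mathbb R^d$ has a vanilla $\eta$-coreset of size at most $Q(\eta)$. Then every dataset in $\mathbb R^d$ has an $(\varepsilon,m)$-robust coreset of size $O(mk)+\tilde O\big(K\sqrt m\,\varepsilon^{-1}+Q(\varepsilon')\big)$, where $\varepsilon'=\Theta(\varepsilon/L^2)$.*

**Theorem 1.3 (Lower bound).** *For all $k,m,\varepsilon$, there is a dataset whose $(\varepsilon,m)$-robust coresets all have size $\Omega(mk+k\varepsilon^{-2})+\tilde\Omega(K\sqrt m\,\varepsilon^{-1})$.*

Hence Theorem 1.1 is optimal up to logarithmic factors whenever $p\le2$ or $m\ge\varepsilon^{-2}$. In the remaining range, note that a robust coreset is also a vanilla coreset. Theorems 1.2 and 1.3 therefore identify the optimal size as $mk+K\sqrt m\,\varepsilon^{-1}+Q$, up to logarithmic factors in the size and in the argument of $Q$. We do not determine $Q$ itself for $p>2$, and we do not optimize the running time.

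**Regression.** The residual $|\langle a,\beta\rangle-y|$ is the distance from $(a,y)$ to the hyperplane $(\beta,-1)^\perp$, times a factor that depends only on $\beta$. So the upper bounds apply to trimmed $\ell_p$ regression. In particular, least trimmed squares with $k$ features has coresets of size $O(mk)+\tilde O(k\varepsilon^{-2})$.

### 1.2 Other related work

**Robust clustering.** Related to our approach is the work of Huang, Jiang, Li and Wu [HJLW26], who brought chaining to $k$-medians with outliers. P. Huang, Li and Wu [HLW26] later determined the Euclidean size for robust $(k,z)$-clustering up to logarithmic factors. A $\sqrt m$ term appears in their bound for $z>2$. Their queries are sets of centers, and their results do not cover subspaces.

**Relaxed guarantees.** Earlier summaries for regression with outliers preserve the cost only in a neighborhood of a given solution [DW20, WGD21]. Our guarantee holds for all queries and keeps the outlier budget exact.

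### 1.3 Paper organization

Section 2 fixes notation and Section 3 outlines the proofs. Section 4 gives two ways to delete a constant fraction of the points, and Section 5 iterates them. Sections 6 and 7 prove the two technical statements used in Section 4. Section 8 contains the lower bounds.

## 2 Preliminaries

Constants, including those hidden by $\lesssim$, depend only on $p$. The letter $C$ denotes a sufficiently large constant. Put $q:=\min\{p,2\}$, so that $K=k^{p/q}$. Datasets are multisets, and running time counts arithmetic operations.

**Nets.** All nets are in the sup norm. Any $\delta$-net of a set yields a $2\delta$-net, no larger, contained in the set.

**Weighted outliers.** For a set $Y$ with weights $w\ge0$ and a real $t\ge0$, define
$$\operatorname{cost}^{(t)}(Y,F):=\min\Big\{\sum_{y}(w(y)-z(y))\operatorname{dist}^p(y,F)\ :\ 0\le z\le w,\ \sum_y z(y)\le t\Big\}.$$

**Definition 2.1 (Robust coresets).** A weighted subset $D$ of $X$ is an *$(\varepsilon,m)$-robust coreset* if, for all $F\in\mathcal F_k$ and $t\in[0,m]$,
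$$|\operatorname{cost}^{(t)}(D,F)-\operatorname{cost}^{(t)}(X,F)|\le\varepsilon\operatorname{cost}^{(t)}(X,F).$$

**Fact 2.2 (Mergeability, [HJLW23]).** *If $D$ is an $(\varepsilon,m)$-robust coreset of $X$, then $D\sqcup Y$ is one of $X\sqcup Y$.*

This holds because the robust cost of a disjoint union is the minimum over all ways of splitting the budget.

**Fact 2.3 (Integral representation).** *Fix $F$, and let $W_Y(v)$ be the weight of the points of $Y$ at distance greater than $v$ from $F$. Then*
$$\operatorname{cost}^{(t)}(Y,F)=\int_0^\infty (W_Y(v)-t)^+\,d(v^p)=\max_{\tau\ge0}\int_0^\tau (W_Y(v)-t)\,d(v^p).$$
*The maximum is attained at the least $\tau\ge 0$ with $W_Y(\tau)\le t$.*

Indeed, an optimal removal takes the farthest weight first, and $W_Y$ is nonincreasing. The first form is used in [HJLW23, HJLW26], and a variant of the second in [HLW26].

**Fact 2.4 (Volumetric spanners, [BMV23]).** *Let $V$ be a finite set of vectors in a space of dimension $h$. In polynomial time one can find $S\subseteq V$ with $|S|\le3h$ such that every $v\in V$ equals $\sum_{y\in S}b_yy$ for some $b$ with $\|b\|_2\le1$.*

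## 3 Technical overview

**Review of prior results.** The term $mK/\varepsilon$ arises from storing every point that can carry an $\varepsilon/m$ share of the robust cost. Trimming is then negligible on the other points. To do better, we must sample points on which trimming matters, and a union bound over outlier sets is too expensive.

For clustering, [HJLW26] overcome this obstacle by setting a few points aside and grouping the rest into balls of one common radius. They then index the chaining argument by subsets of the balls, not by sets of outliers. Like them, we set a few points aside and apply chaining to the rest.

**Tubes and blocks.** In place of balls, we use a tube of radius $r$ around a subspace of dimension $O(k)$. A tube is unbounded, so we also set aside $\Theta(n/k)$ disjoint blocks of $O(k)$ points, where $n=|X|$. Each block controls all remaining points of the tube. Such peeling goes back to [AHY08, Kou14].

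When $n\gg mk$, every query leaves most blocks free of outliers. If its robust cost is $\Gamma$, one of those blocks shows that all remaining points lie within distance $O(\rho)$, where $\rho^p\approx K\Gamma/n$. Our nets are indexed by this block and a subset of it.

**Chaining argument.** We keep a random half of the remaining points and double their weights, as in the iterative sampling of [Tal90]. Consider distances near a level $v\lesssim\rho$. At most $m+\Gamma/v^p$ points are farther than $v$. Nets of relative precision $\delta$ have entropy about $(\rho/v)^p\delta^{-2}$ at most. Ignoring logarithms, the error at this level is
$$v^p\sqrt{(\rho/v)^p\,(m+\Gamma/v^p)}\ \lesssim\ \Gamma\big(K\sqrt m/n+\sqrt{K/n}\big).$$
This explains the last two terms of Theorem 1.1.

**Dimension-free nets.** We encode a query by a Gaussian measure, in the spirit of PAC-Bayesian margin bounds [LS02]. Its characteristic function reveals the distances. Its relative entropy from a reference measure is bounded independently of $d$. A multiplicative-weights argument, as in [Zha02], turns this into a net.

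**Lower bound.** As in [LWW21], we use Fourier analysis on the cube and nearly orthogonal vectors. Deleting half of a cube with about $m$ points miscounts the points off some hyperplane by about $\sqrt m$. Varying the outlier budget detects this miscount.

## 4 Two Thinning Constructions for Tube Instances

In this section, $X$ is unweighted, $n=|X|$, and $m\ge0$ is real.

**Definition 4.1 (Thinning).** A *thinning* of $X$ deletes at least $n/40$ points and doubles the weights of equally many others.

**Definition 4.2 (Tube instance).** A *tube instance* consists of a subspace $H$, a radius $r\ge0$, and disjoint subsets $G,S_1,\dots,S_\ell$ of $X$, with $\ell\le n$. The $S_i$ are called *blocks*. Writing $\bar x$ for the projection of $x$ onto $H$, we require:

1. All these points lie within distance $r$ of $H$.
2. For each block $S$ and each $x\in G$, there is $b_x\in\mathbb R^S$ with $\|b_x\|_2\le1$ and $\bar x=\sum_{y\in S}b_{xy}\bar y$.

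**Definition 4.3 (Certified pair).** A pair $(F,\rho)$ with $F\in\mathcal F_k$ and $\rho>0$ is *certified* if some block $S$ satisfies
$$\sum_{y\in S}\operatorname{dist}^q(\bar y,F)+kr^q\le\rho^q .$$

Increasing $\rho$ preserves this property. Since $\operatorname{dist}(\cdot,F)$ is a seminorm and $q\le2$, Cauchy–Schwarz gives, for every certified pair,
$$\operatorname{dist}(x,F)\le\Big(\sum_{y\in S}\operatorname{dist}^2(\bar y,F)\Big)^{1/2}+r\le2\rho\qquad(x\in G).\tag{1}$$

The next lemma is proved in Section 6.

**Lemma 4.4 (Point set decomposition).** *There are constants $C_0,C_1$ for which the following holds. If $n\ge C_0k(m+1)$, a polynomial-time algorithm finds a tube instance in which $|G|$ is even and at least $n/5$. With probability at least $1-1/n$, all pairs $(F,\rho)$ with $\rho>0$ and $\rho^p\ge C_1\frac Kn\operatorname{cost}^{(m)}(X,F)$ are certified.*

Split $G$ into pairs arbitrarily. A *signing* is a vector $\xi\in\{\pm1\}^G$ with opposite signs within each pair. Given $F$, write $f_x=\operatorname{dist}(x,F)$ and $N_F(v)=|\{x\in G:f_x>v\}|$. For $0\le\alpha\le\beta\le\infty$, put
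$$\Delta_F(\alpha,\beta):=\sum_{x\in G}\xi_x\big(\min\{f_x,\beta\}^p-\min\{f_x,\alpha\}^p\big).$$
If $X'$ arises from $X$ by giving each $x\in G$ weight $1+\xi_x$, then
$$\Delta_F(\alpha,\beta)=\int_\alpha^\beta\big(W_{X'}(v)-W_X(v)\big)\,d(v^p).\tag{2}$$

Our main technical result, proved in Section 7, bounds this quantity.

**Theorem 4.5 (Band approximation).** *Fix the tube instance of Lemma 4.4. With probability at least $1-1/n$, a uniformly random signing satisfies*
$$|\Delta_F(\alpha,\beta)|\lesssim\rho^p+\log^3n\cdot\Big(\rho^p\sup_{v\ge\alpha}v^pN_F(v)\Big)^{1/2}\tag{3}$$
*for all certified pairs $(F,\rho)$ and all $0\le\alpha\le\beta\le\infty$.*

In both constructions we condition on the success of Lemma 4.4. For a query $F$, set
$$\Gamma:=\operatorname{cost}^{(m)}(X,F),\qquad\rho^p:=C_1K\Gamma/n .$$
If $\Gamma=0$, every positive radius is certified. Then (1) gives $G\subseteq F$, so reweighting $G$ has no effect. We therefore assume $\Gamma>0$. Note that $\Gamma\le\operatorname{cost}^{(t)}(X,F)$ for all $t\le m$.

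### 4.1 First thinning construction

**Lemma 4.6 (Random thinning).** *Let $n\ge\max\{K,C_0k(m+1)\}$. A polynomial-time algorithm computes a thinning that, with probability at least $1-2/n$, is an $(O(E(n)),m)$-robust coreset, where*
$$E(n):=\log^3n\cdot\big(\sqrt{K/n}+K\sqrt m/n\big).$$

*Proof.* Use the weights $1+\xi$ for a random signing $\xi$. This deletes $|G|/2\ge n/10$ points. By Fact 2.3 and (2), the robust cost changes by at most $\sup_\tau|\Delta_F(0,\tau)|$, whatever the budget.

We have $v^p(N_F(v)-m)\le\Gamma$ for all $v$. Also $N_F(v)=0$ for $v\ge2\rho$, by (1). Hence $\sup_vv^pN_F(v)\le\Gamma+m(2\rho)^p$. Substituting into (3) and using $K/n\le1$ bounds the change by $O(E(n)\Gamma)$. ∎

### 4.2 Second thinning construction

We now replace the term $\sqrt{K/n}$ by a vanilla error, using Beck's partial coloring method [Bec81].

**Lemma 4.7 (Thinning from vanilla coresets).** *Let $0<\eta<1$, $n\ge C_0K(m+1)$ and $n\ge C\,Q(\eta)\log(n/\eta)$. Then some thinning of $X$ is a robust coreset for budget $m$ with relative error $O(\eta+\log^3n\cdot K\sqrt m/n)$.*

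*Proof.* **Choosing the weights.** Define a seminorm on $\mathbb R^G$ by
$$\|c\|_*=\sup_F\frac{|\sum_{x\in G}c_xf_x^p|}{\operatorname{cost}(G,F)},$$
with $0/0=0$. For each signing $\xi$, take a vanilla $\eta$-coreset of $(G,1+\xi)$ with weight vector $w_\xi$. Then $\|w_\xi-(1+\xi)\|_*\le2\eta$ and $\|w_\xi\|_*\le4$.

Each $w_\xi$ lies in one of at most $n^{Q(\eta)}$ coordinate subspaces of dimension at most $Q(\eta)$. By the volume bound, the ball of radius $4$ in each subspace is covered by $(9/\eta)^{Q(\eta)}$ balls of radius $\eta$. So the signings fall into at most $(9n/\eta)^{Q(\eta)}$ classes of diameter at most $6\eta$.

Let $g=|G|/2\ge n/10$. At least $2^{g-1}$ signings satisfy (3). By the assumption on $n$, some class contains more than $2^ge^{-g/8}$ of them. Hoeffding's inequality bounds the size of a Hamming ball of radius $g/4$ by $2^ge^{-g/8}$. Hence two of these signings, $\xi$ and $\xi'$, differ on at least $g/4$ pairs.

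Put $\chi=(\xi-\xi')/2$. The weights $1+\chi$ define a thinning $X'$, and $\|\chi\|_*\le3\eta$. By linearity, (2) and (3) hold with $\chi$ in place of $\xi$. From now on, $\Delta_F$ refers to $\chi$.

**The untrimmed cost.** By (1) and $n\ge Km$, we have $\operatorname{cost}(G,F)\le\Gamma+m(2\rho)^p\lesssim\Gamma$. Therefore $|\operatorname{cost}(X',F)-\operatorname{cost}(X,F)|\lesssim\eta\Gamma$.

**The cost of the outliers.** Let $0<t\le m$ and define
$$U(\tau)=t\tau^p+\int_\tau^\infty W_X(v)\,d(v^p),\qquad U'(\tau)=U(\tau)+\Delta_F(\tau,\infty).$$
By Fact 2.3, trimming lowers the costs of $X$ and $X'$ by $\min U$ and $\min U'$, respectively. By (1) and (3), there is $\Lambda\lesssim\rho^p\log^3n$ such that
$$|\Delta_F(\tau,\infty)|\le\Lambda\sqrt{W_X(\tau)}\qquad(\tau\ge0).\tag{4}$$
Here we used that the left side vanishes when $N_F(\tau)=0$.

Let $\tau_j$ be the least $\tau\ge0$ with $W_X(\tau)\le4^jt$. Let $\tau'$ be the least $\tau\ge0$ with $W_{X'}(\tau)\le t$. Then $\tau_0$ minimizes $U$ and $\tau'$ minimizes $U'$. Applying (4) at $\tau_0$ gives $\min U'\le\min U+\Lambda\sqrt t$.

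For the converse, put $s_j=\max\{\tau_j,\tau'\}$. This sequence is nonincreasing and eventually equals $\tau'$. For $v\in[s_{j+1},s_j)$, we have $W_X(v)>4^jt$ and $W_{X'}(v)\le t$. So (2) and (4) give
$$(4^j-1)\,t\,(s_j^p-s_{j+1}^p)\le|\Delta_F(s_{j+1},s_j)|\le3\cdot2^j\Lambda\sqrt t .$$
Dividing by $4^j-1$ and summing over $j\ge1$ yields $t(s_1^p-\tau'^{\,p})\lesssim\Lambda\sqrt t$. Consequently,
$$\min U\le U'(s_1)+2\Lambda\sqrt t\le U'(\tau')+t(s_1^p-\tau'^{\,p})+2\Lambda\sqrt t\le\min U'+O(\Lambda\sqrt t).$$
The total error is $O(\eta\Gamma+\Lambda\sqrt m)$, as claimed. ∎

## 5 Proofs of Main Theorems: Weight Classes

### 5.1 Proof of Theorem 1.1: Repeated thinning

Set
$$J=\lceil\log_2((m+1)/\varepsilon)\rceil,\qquad\eta=\varepsilon/J,\qquad n_0=CK(\eta^{-2}+\sqrt m\,\eta^{-1})(L+J)^6 .$$

> **Algorithm 1**
>
> 1. Give every point weight $1$. Throughout, $X_j$ is the current set of points of weight $2^j$.
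> 2. *Stages $j=0,\dots,J-1$.* While $|X_j|\ge\max\{n_0,\,C_0k(2^{-j}m+1)\}$, apply Lemma 4.6 to $X_j$, regarded as unweighted, with budget $2^{-j}m$. Doubled points move to $X_{j+1}$.
> 3. *Stage $J$.* Let $Z=X_J$. While $|Z|\ge n_0$, apply Lemma 4.6 with budget $0$ to the unweighted set $\{w(x)^{1/p}x:x\in Z\}$. Carry out the corresponding deletions and weight doublings in $Z$.
> 4. Return the surviving points with their weights.

**Error.** Multiplying all weights and the budget by $2^j$ multiplies the robust cost by $2^j$. By Fact 2.2, a round of Step 2 on $n$ points therefore changes all robust costs of the whole current set by a factor $1\pm O(E(n))$.

Within any stage, the sizes decrease geometrically and are at least $n_0$. Also $E(xn_0)\lesssim x^{-1/4}E(n_0)$ for $x\ge1$. So the errors of one stage sum to $O(E(n_0))=O(\eta)$.

In Step 3, we have $w\operatorname{dist}^p(x,F)=\operatorname{dist}^p(w^{1/p}x,F)$. Thus the final $Z$ is a vanilla $O(\eta)$-coreset of the initial $Z$. All weights in both sets are at least $m/\varepsilon$, so trimming removes at most an $\varepsilon$ fraction of either cost. The final $Z$ is therefore an $(O(\varepsilon),m)$-robust coreset of the initial one, and Fact 2.2 applies again.

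The total error is $O(J\eta+\varepsilon)=O(\varepsilon)$. The failure probabilities sum to $O(J/n_0)\le0.1$.

**Size.** The output has at most
$$n_0+\sum_{j<J}\big(n_0+C_0k(2^{-j}m+1)\big)=O(mk+Jn_0)$$
points. If $m\ge(K/\varepsilon)^4$, then $Jn_0\le m^{3/4}\operatorname{polylog}m=O(m)$. Otherwise $J=O(L)$, which gives the stated bound.

For $p\le2$ and any constant $c$, we have $k\sqrt m\,\varepsilon^{-1}L^c\le mk+k\varepsilon^{-2}L^{2c}$. Running the algorithm with $\varepsilon$ divided by a constant finishes the proof. ∎

### 5.2 Proof of Theorem 1.2: Reduction to the vanilla size

For $m\ge\varepsilon^{-2}$, the claim follows from Theorem 1.1. Let $m<\varepsilon^{-2}$. Then $J$ and $\log n_0$ are $O(L)$, and $n_0\ge C_0k(m+1)$. Put
$$\varepsilon'=\varepsilon/L^2,\qquad n_1=CL^3\big(K\sqrt m/\varepsilon'+Q(\varepsilon')\big).$$

In each stage of Algorithm 1, once the size falls below $n_0$, continue with Lemma 4.7 at accuracy $\varepsilon'$ until it falls below $n_1$. The lemma applies because $\sqrt m/\varepsilon'\ge m$ and $\log(n_0/\varepsilon')=O(L)$.

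This adds $O(L^2)$ rounds in total, each with error $O(\varepsilon')$. The error remains $O(\varepsilon)$, and at most $(J+1)n_1$ points survive. Again, divide $\varepsilon$ by a constant. ∎

## 6 Proof of Lemma 4.4: Point Set Decomposition

We find the tube by a leave-one-out argument, a device used for leverage scores in [CLM+15].

**Lemma 6.1 (Few isolated vectors).** *Suppose $N$ vectors lie within distance $a$ of some $F\in\mathcal F_k$, and each is at distance greater than $2a$ from the span of the others. Then $N\le2k$.*

*Proof.* The vectors are linearly independent, which settles the case $a=0$. Let $a>0$ and $N>k$, and let $A$ be their Gram matrix.

The entry $(A^{-1})_{ii}$ is the inverse squared distance from the $i$-th vector to the span of the others. Hence $\operatorname{tr}A^{-1}\le N/(4a^2)$. By Eckart–Young, the $N-k$ smallest eigenvalues of $A$ sum to at most $Na^2$. Cauchy–Schwarz applied to these eigenvalues and their reciprocals gives $(N-k)^2\le N^2/4$. ∎

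*Proof of Lemma 4.4.* **The tube.** Let $r^*$ be the least radius for which some $F^*\in\mathcal F_k$ has at least $7n/8$ points within that distance. Every $F\in\mathcal F_k$ has at least $n/8$ points at distance at least $r^*$. Since $m\le n/16$,
$$n(r^*)^p\le16\operatorname{cost}^{(m)}(X,F).\tag{5}$$

Draw $x_0,\dots,x_{16k}$ independently and uniformly from $X$, and let $H=\operatorname{span}(x_1,\dots,x_{16k})$. By Lemma 6.1, at most $2k$ draws are both within $r^*$ of $F^*$ and farther than $2r^*$ from the span of the other draws. By symmetry,
$$\Pr[\operatorname{dist}(x_0,H)>2r^*]\le\frac18+\frac{2k}{16k+1}\le\frac14 .$$

Let $Y$ consist of the $\lceil n/2\rceil$ points nearest to $H$, and let $r$ be their largest distance to $H$. Markov's inequality gives $r\le2r^*$ with probability at least $1/2$. Repeat $\lceil\log_2n\rceil$ times and keep the smallest $r$. Then $r\le2r^*$ with probability at least $1-1/n$.

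**The blocks.** Let $\ell=\lfloor n/(192k)\rfloor$, which is at least $2(m+1)$ for large $C_0$. For $i=1,\dots,\ell$, obtain $S_i$ by applying Fact 2.4 to the projections of $Y\setminus(S_1\cup\dots\cup S_{i-1})$ onto $H$.

Each block has at most $48k$ points, so at least $n/4$ points of $Y$ remain. These form $G$, after one point is left out if their number is odd. Definition 4.2 holds by construction.

**Certification.** Fix $F$ and put $\Gamma=\operatorname{cost}^{(m)}(X,F)$. Some optimal removal touches at most $m+1$ points, so it misses at least $\ell/2$ blocks. One such block $S$ has $\operatorname{cost}(S,F)\le2\Gamma/\ell\lesssim k\Gamma/n$.

Form the vector whose entries are $\operatorname{dist}(\bar y,F)$ for $y\in S$, together with $k$ copies of $r$. We have $\operatorname{dist}(\bar y,F)\le\operatorname{dist}(y,F)+r$, and $r^p\lesssim\Gamma/n$ by (5). So the $p$-th power of its $\ell_p$ norm is $O(k\Gamma/n)$.

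The vector has $O(k)$ entries. By Hölder's inequality, the $p$-th power of its $\ell_q$ norm is $O(k^{p/q-1}\cdot k\Gamma/n)=O(K\Gamma/n)$. ∎

## 7 Proof of Theorem 4.5: Band Approximation

For $1\le R\le4n$, define
$$\mathcal E_R:=\Big\{\big(e^{-\operatorname{dist}^2(x,F)/(2v^2)}\big)_{x\in G}\ :\ v>0,\ (F,Rv)\text{ is certified}\Big\}.$$

**Lemma 7.1 (Bounding net size).** *For $0<\delta\le1$, the set $\mathcal E_R$ has a $\delta$-net of size $\exp\big(O(R^q\delta^{-2}\log^2(n/\delta))\big)$.*

We derive the theorem first and prove the lemma in Section 7.1.

*Proof of Theorem 4.5.* For a certified pair $(F,Rv)$ and $\beta\in[v,2v]$, define $\phi\in[0,1]^G$ by
$$\phi_x=\frac{\min\{f_x,\beta\}^p-\min\{f_x,v\}^p}{(2v)^p}.$$
This vector has at most $N_F(v)$ nonzero entries. For $1\le N\le n$, let $\mathcal V_{R,N}$ be the set of all such vectors with at most $N$ nonzero entries.

**Nets.** Define $h(e^{-s^2/2})=2^{-p}(s^p-1)^+$ for $s\in[0,2]$, and extend $h$ by constants to $\mathbb R$. This function is $O(1)$-Lipschitz, and
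$$\phi_x=h\big(\max\{e^{-f_x^2/(2v^2)},\,e^{-\beta^2/(2v^2)}\}\big).$$
Combine Lemma 7.1 with a grid for the second argument of the maximum. For $1\le j\le T:=\lceil\log_2n\rceil$, we obtain a $2^{-j}$-net $\mathcal N_j\subseteq\mathcal V_{R,N}$ with $\log|\mathcal N_j|\lesssim4^jR^q\log^2n$.

**Chaining.** For $\phi\in\mathcal V_{R,N}$, let $\phi^j$ be its nearest point in $\mathcal N_j$, and let $\phi^0=0$. A link $c=\phi^j-\phi^{j-1}$ has at most $2N$ nonzero entries, each of magnitude at most $3\cdot2^{-j}$. Thus $\|c\|_2\lesssim2^{-j}\sqrt N$.

The signs of different pairs are independent, so Hoeffding's inequality gives
$$\Pr\big[|\langle\xi,c\rangle|>\lambda\|c\|_2\big]\le2e^{-\lambda^2/4}.$$
Take $\lambda=C2^jR^{q/2}\log n$. Apply a union bound over all links, all $j$ and $N$, and all powers of two $R\le4n$. With probability at least $1-1/n$, every link satisfies $|\langle\xi,c\rangle|\lesssim\sqrt{R^qN}\log n$. Since $\|\phi-\phi^T\|_1\le1$, on this event
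$$|\langle\xi,\phi\rangle|\lesssim\sqrt{R^qN}\,\log^2n\qquad(\phi\in\mathcal V_{R,N}).\tag{6}$$

**Summing the bands.** Let $(F,\rho)$ be certified, let $\rho/n\le v\le2\rho$, and let $\beta\in[v,2v]$. Take the power of two $R\in[2\rho/v,4\rho/v)$. Then $1\le R\le4n$, the pair $(F,Rv)$ is certified, and $R^q\le R^p\lesssim(\rho/v)^p$. By (6),
$$|\Delta_F(v,\beta)|\lesssim\log^2n\cdot\big(\rho^pv^pN_F(v)\big)^{1/2}.$$

Now take an arbitrary interval $[\alpha,\beta]$. Its part above $2\rho$ contributes nothing, by (1). Its part below $\rho/n$ contributes at most $n(\rho/n)^p\le\rho^p$. The rest splits into $O(\log n)$ bands of the preceding form, each with left endpoint at least $\alpha$. Summing gives (3). ∎

### 7.1 Proof of Lemma 7.1: Nets from relative entropy

The following covering argument is standard; compare [Zha02].

**Lemma 7.2 (Entropy covering).** *Let $\mu_0$ be a probability measure, and let $\psi_1,\dots,\psi_n$ be measurable functions with values in $[-1,1]$. The set $\{(\mathbb E_\mu\psi_i)_i:\mathrm{KL}(\mu\|\mu_0)\le D\}$ has a $\delta$-net of size at most $(2n+1)^{2D/\delta^2}$.*

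*Proof.* Fix $\mu$. While some $\psi\in\{\pm\psi_i\}$ has $\mathbb E_\mu\psi-\mathbb E_{\mu_j}\psi>\delta$, define $d\mu_{j+1}\propto e^{\delta\psi}d\mu_j$. Hoeffding's lemma gives
$$\mathrm{KL}(\mu\|\mu_{j+1})-\mathrm{KL}(\mu\|\mu_j)=\ln\mathbb E_{\mu_j}e^{\delta\psi}-\delta\,\mathbb E_\mu\psi\le-\delta^2/2 .$$
So the process stops within $2D/\delta^2$ steps. The final measure matches all the means to within $\delta$, and it is determined by the sequence of chosen functions. ∎

*Proof of Lemma 7.1.* Let the block $S$ certify $(F,Rv)$, and let $\Pi$ be the orthogonal projection onto $F^\perp$. Put
$$z_y=\Pi\bar y/v\quad(y\in S),\qquad e_x=(x-\bar x)/r\quad(x\in G),$$
with $e_x=0$ if $r=0$. Then $\|e_x\|\le1$.

Round $r/v$ down to a multiple $\theta$ of $\delta/2$, and set $a_x=\sum_yb_{xy}z_y+\theta\Pi e_x$. We have $\|a_x-\Pi x/v\|\le\delta/2$. Since $s\mapsto e^{-s^2/2}$ is $1$-Lipschitz, it suffices to approximate $(e^{-\|a_x\|^2/2})_x$ to within $\delta/2$.

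**Indexing the queries.** Certification gives
$$\sum_{y\in S}\|z_y\|^q+k\theta^q\le R^q.\tag{7}$$
Let $I=\{y\in S:\|z_y\|>1\}$, so $|I|\le R^q$. The index $(S,I,\theta)$ takes at most $n(n+1)^{R^q}(2R/\delta+1)$ values. This is within the claimed bound, so we may fix the index.

**Encoding a query.** Let $\gamma\in\mathbb R^d$ and $\gamma'\in\mathbb R^S\times\mathbb R^d$ be independent standard Gaussian vectors. Define a linear map $B$ by
$$B\gamma=\big((\langle z_y,\gamma\rangle)_{y\in S},\ \theta\Pi\gamma\big),$$
and let $\mu$ be the law of $\omega=B\gamma+\gamma'$.

For $x\in G$, let $\psi_x(\omega)=\cos\langle(b_x,e_x),\omega\rangle$. Under $\mu$, the inner product is a centered Gaussian with variance $\|a_x\|^2+\|b_x\|^2+\|e_x\|^2$. Hence
$$\mathbb E_\mu\psi_x=\kappa_x\,e^{-\|a_x\|^2/2},\qquad\kappa_x=e^{-(\|b_x\|^2+\|e_x\|^2)/2}\in[1/e,1].\tag{8}$$
Both $\psi_x$ and $\kappa_x$ depend on the query only through $S$.

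**The reference measure.** Let $\mu_0$ be the centered Gaussian with diagonal covariance $\Sigma_0$, whose entries are $1+R^2$ on $I$, $1$ on $S\setminus I$, and $1+\theta^2$ on the last $d$ coordinates. It depends only on the index. With $\Sigma=\mathrm{Id}+BB^\top$,
$$2\,\mathrm{KL}(\mu\|\mu_0)=\operatorname{tr}(\Sigma_0^{-1}\Sigma-\mathrm{Id})+\ln\det\Sigma_0-\ln\det\Sigma .$$

The diagonal entries of $\Sigma$ are $1+\|z_y\|^2\le1+R^2$ on $S$, and at most $1+\theta^2$ elsewhere. So the trace term is at most $\sum_{y\notin I}\|z_y\|^2$.

Moreover, $B^\top B\succeq\theta^2\Pi$ and $\operatorname{rank}\Pi\ge d-k$. Hence $\det\Sigma=\det(\mathrm{Id}+B^\top B)\ge(1+\theta^2)^{d-k}$. The dimension $d$ cancels, leaving
$$2\,\mathrm{KL}(\mu\|\mu_0)\le\sum_{y\notin I}\|z_y\|^2+|I|\ln(1+R^2)+k\ln(1+\theta^2)\lesssim R^q\log n .$$
The last step uses (7), the bound $\|z_y\|^2\le\|z_y\|^q$ for $y\notin I$, and $\ln(1+\theta^2)\le2\theta^q$.

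Apply Lemma 7.2 with precision $\delta/(2e)$ and divide coordinate $x$ by $\kappa_x$. By (8), this gives the required net. ∎

## 8 Proof of Theorem 1.3: Size Lower Bounds

Each term has its own dataset. Throughout, $D$ is an $(\varepsilon,m)$-robust coreset with weights $w$, extended by zero to the omitted points.

**Lemma 8.1 (Many scales).** *Some dataset in $\mathbb R^{k+1}$ forces $|D|\ge mk/3$.*

**Lemma 8.2 (Vanilla term).** *Some dataset forces $|D|=\Omega(k\varepsilon^{-2})$.*

**Lemma 8.3 (Square-root term).** *Let $p\ge2$, $m\le(K/\varepsilon)^2$ and $k\ge CL^5$. Some dataset in $\mathbb R^{k+1}$ forces $|D|=\Omega(K\sqrt m\,\varepsilon^{-1}L^{-5p/2-1})$.*

*Proof of Theorem 1.3.* Take the hardest of the available datasets. We only need to check the last term when Lemma 8.3 does not apply. If $m>(K/\varepsilon)^2$, that term is at most $m$. If $p<2$ or $k<CL^5$, then $K=\tilde O(k)$, and $k\sqrt m\,\varepsilon^{-1}\le mk+k\varepsilon^{-2}$. ∎

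### 8.1 Proof of Lemma 8.1: Many scales

Take the points $100^{i/p}e_j$ for $i\in[m]$ and $j\in[k+1]$, where the $e_j$ form the standard basis. Fix $j$, and let $c(t)=\operatorname{cost}^{(t)}(D,e_j^\perp)$.

The coreset guarantee gives $c(m)=0$ and $c(m-i)\in[\tfrac12100^i,\,2\cdot100^i]$ for $i\in[m]$. Hence $c(t-1)-c(t)>c(t)-c(t+1)$ for $t=1,\dots,m-1$. So the piecewise linear function $c$ has a breakpoint in each interval $(t-1,t+1)$.

The number of breakpoints is at most the number of coreset points on the $j$-th axis. That axis therefore holds at least $\max\{1,\lfloor m/2\rfloor\}\ge m/3$ points. ∎

### 8.2 Proof of Lemma 8.2: Vanilla term

We adapt the simplex instance of [CLSS22]. Let $N=\lfloor c\varepsilon^{-2}\rfloor$ for a small constant $c>0$. If $N=0$, Lemma 8.1 suffices.

Take orthonormal vectors $e_j,e_{jl}$ for $j\in[k]$ and $l\in[N]$, and the points $x_{jl}=e_j+e_{jl}$. Let $s_{jl}\in\{\pm1\}$ be a sign of $w(x_{jl})-1$. Let $F_\pm$ be spanned by the $k$ vectors $e_j\pm N^{-1/2}\sum_ls_{jl}e_{jl}$. Then
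$$\operatorname{dist}^2(x_{jl},F_\pm)=2-\tfrac12\big(1\pm s_{jl}/\sqrt N\big)^2 .$$
Thus $\operatorname{dist}^p(x_{jl},F_-)-\operatorname{dist}^p(x_{jl},F_+)=s_{jl}c_N$ for a common $c_N\gtrsim N^{-1/2}$.

Subtracting the two guarantees at $t=0$ gives $c_N\sum_x|w(x)-1|\lesssim\varepsilon kN$. If $|D|\le kN/2$, the sum is at least $kN/2$, which is impossible for small $c$. ∎

### 8.3 Proof of Lemma 8.3: Square-root term

**Parameters.** Let $M=2^b$ be the largest power of two not exceeding $(m+1)/2$. Then $b+1=O(L)$. For a large constant $C_2$, set
$$\sigma=\frac{\sqrt{M/2}}{2(b+1)},\qquad\zeta=\Big(\frac{C_2L^5}{k}\Big)^{p/2},\qquad n^*=\frac{\sigma}{16\varepsilon\zeta}.$$
The assumption on $k$ gives $\zeta\le1/2$ and $b\le k$. It suffices to prove $|D|=\Omega(n^*)$. If $n^*\le2M$, Lemma 8.1 does so. Otherwise, choose an integer $B$ with $n:=BM\in[n^*/2,n^*)$. Note that $B\le(K/\varepsilon)^2$.

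**The dataset.** For $i\in[B]$, choose independent uniformly random orthonormal frames $(u_{i0},\dots,u_{ib})$ in $\mathbb R^{k+1}$. By concentration on the sphere and a union bound, we can fix them so that vectors from different frames have inner products of magnitude $O(\sqrt{L/k})$. The dataset consists of $B$ cubes:
$$x_{i,z}=u_{i0}+\sum_{j=1}^bz_ju_{ij},\qquad i\in[B],\ z\in\{\pm1\}^b .$$
All points have the same norm. Averaging the guarantee at $t=0$ over uniformly random hyperplanes shows that $D$ has total weight at most $2n$.

**A miscounted set.** Suppose $|D|\le n/2$. Then some cube $i$ loses at least half its points. Put $y_z=w(x_{i,z})-1$, so that $\sum_zy_z^2\ge M/2$. By Parseval's identity, some $I\subseteq[b]$ satisfies
$$\Big|\sum_zy_z\prod_{j\in I}z_j\Big|\ge\sqrt{M/2}.$$

The product is constant on each of the at most $b+1$ level sets of $\sum_{j\in I}z_j$. So the sum of $y$ over some level set has magnitude at least $2\sigma$. The sum over its complement or over the whole cube then has magnitude at least $\sigma$. In either case, there is an integer $a$ with $|a|\le b+1$ such that
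$$A=\Big\{x_{i,z}:\sum_{j\in I}z_j\ne a\Big\}\qquad\text{satisfies}\qquad\big|w(A)-|A|\big|\ge\sigma .$$
The choice $a=b+1$ gives the whole cube.

**The query.** Let $\nu=\sum_{j\in I}u_{ij}-au_{i0}$, which is nonzero because $A\neq\emptyset$. Take $F=\nu^\perp$ and scale all costs by $\|\nu\|^p$. A point $x$ then costs $|\langle x,\nu\rangle|^p$.

Points of $A$ cost at least $1$, and the other points of cube $i$ cost $0$. Points of other cubes have $|\langle x,\nu\rangle|\lesssim(b+1)^2\sqrt{L/k}$, so they cost at most $\zeta$.

**Two budgets.** Name $X$ and $D$ as $Y_1,Y_2$, with $Y_1$ having the smaller weight on $A$. Call this weight $t_1$, and let $t_2=t_1+\sigma$. If $M\ge2$, then $t_2\le2M-1\le m$. If $M=1$, then $t_1=0$ and $t_2\le1\le m$.

Write $c_j(t)=\operatorname{cost}^{(t)}(Y_j,F)$. At budget $t_1$, the set $Y_1$ has lost all its weight on $A$, whereas $Y_2$ retains at least $\sigma$ of it. Therefore
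$$c_1(t_1)\le2n\zeta,\qquad c_1(t_1)-c_1(t_2)\le\zeta\sigma,\qquad c_2(t_1)-c_2(t_2)\ge\sigma .$$
Since $\varepsilon\le1/2$, the coreset guarantee gives $|c_1(t)-c_2(t)|\le2\varepsilon c_1(t)$ for $t\le m$, whichever of the two sets is $X$. It follows that
$$\sigma/2\le(1-\zeta)\sigma\le2\varepsilon\big(c_1(t_1)+c_1(t_2)\big)\le8\varepsilon n\zeta .$$
This says $n\ge n^*$, a contradiction. Hence $|D|>n/2\ge n^*/4$. ∎

**Remark 8.4 (Integer budgets).** Once $m$ exceeds a constant, we have $\sigma\ge4$. The last step then works with the budgets $\lceil t_1\rceil$ and $\lfloor t_2\rfloor$, after halving $n^*$. Lemmata 8.1 and 8.2 use only integer budgets. So, for such $m$, the lower bounds do not depend on fractional budgets.

## References

- [AHY08] P. K. Agarwal, S. Har-Peled, H. Yu. Robust shape fitting via peeling and grating coresets. *Discrete Comput. Geom.*, 2008.
- [Bec81] J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica*, 1981.
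- [BMV23] A. Bhaskara, S. Mahabadi, A. Vakilian. Tight bounds for volumetric spanners and applications. *NeurIPS*, 2023.
- [CLM+15] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. *ITCS*, 2015.
- [CLSS22] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. *STOC*, 2022.
- [CMM17] M. B. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. *SODA*, 2017.
- [DW20] H. Ding, Z. Wang. Layered sampling for robust optimization problems. *ICML*, 2020.
- [FL11] D. Feldman, M. Langberg. A unified framework for approximating and clustering data. *STOC*, 2011.
- [HJLW23] L. Huang, S. H.-C. Jiang, J. Lou, X. Wu. Near-optimal coresets for robust clustering. *ICLR*, 2023.
- [HJLW26] L. Huang, Z. Jiang, Y. Li, X. Wu. Towards tight robust coresets for $k$-medians clustering. *ICALP*, 2026. arXiv:2507.11260.
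- [HLW26] P. Huang, Y. Li, X. Wu. Near-tight robust coresets for clustering in Euclidean spaces. arXiv:2611.34063.
- [HV20] L. Huang, N. K. Vishnoi. Coresets for clustering in Euclidean spaces: importance sampling is nearly optimal. *STOC*, 2020.
- [ILWW25] C. W. In, Y. Li, D. P. Woodruff, X. Wu. Robust sparsification via sensitivity. *ICML*, 2025.
- [Kou14] I. Koutis. Simple parallel and distributed algorithms for spectral graph sparsification. *SPAA*, 2014.
- [LMW26] H. Lin, V. Mirrokni, D. P. Woodruff. Nearly optimal strong coresets for $\ell_p$ subspace approximation. arXiv:2608.26047.
- [LS02] J. Langford, J. Shawe-Taylor. PAC-Bayes & margins. *NIPS*, 2002.
- [LWW21] Y. Li, R. Wang, D. P. Woodruff. Tight bounds for the subspace sketch problem with applications. *SIAM J. Comput.*, 2021.
- [Rou84] P. J. Rousseeuw. Least median of squares regression. *J. Amer. Statist. Assoc.*, 1984.
- [SW18] C. Sohler, D. P. Woodruff. Strong coresets for $k$-median and subspace approximation: goodbye dimension. *FOCS*, 2018.
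- [Tal90] M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.*, 1990.
- [W+26] D. P. Woodruff et al. Accelerating scientific research with Gemini: case studies and common techniques. arXiv:2602.03837.
- [WGD21] Z. Wang, Y. Guo, H. Ding. Robust and fully-dynamic coreset for continuous-and-bounded learning (with outliers) problems. *NeurIPS*, 2021.
- [WY24] D. P. Woodruff, T. Yasuda. Root ridge leverage score sampling for $\ell_p$ subspace approximation. arXiv:2407.03262.
- [Zha02] T. Zhang. Covering number bounds of certain regularized linear function classes. *JMLR*, 2002.
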